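\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathbb H}
\newcommand{\calo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
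\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}\,}

\title{Trianalytic subvarieties of generalized Kummer varieties:\\
non-generic tori and an octahedral K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.78\linewidth}\small
We list all trianalytic subvarieties of the generalized Kummer variety of
a non-algebraic complex torus, for every K\"ahler class. The list is also
complete for an algebraic torus, if one coefficient of the K\"ahler class
avoids a countable set; this condition cannot be omitted. There are two
series, attached to symmetric groups and to wreath products, which are
obtained by passing at most twice to a fixed locus. There is also an
exceptional family of Kummer surfaces, attached to the Hurwitz quaternions.
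Its simplest member is not a component of the fixed locus of any group of
automorphisms.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A closed subset of a compact hyperk\"ahler manifold is {\bf trianalytic}
if it is analytic for each of the induced complex structures. Equivalently,
it is a complex subvariety whose tangent spaces at smooth points are
quaternionic. For all but countably many induced complex structures, there
are no other complex subvarieties (\cite{V1}). The normalization of a
trianalytic subvariety is an immersed hyperk\"ahler manifold (\cite{V2}).

Let $T$ be a complex torus of dimension $2$ with a holomorphic symplectic
form $\sigma$. Let $N=n+1\ge3$, and let $K=K_n(T)\subset T^{[N]}$ be the
generalized Kummer variety, that is, the zero fiber of the summation map.
Kaledin and Verbitsky \cite{KV} proved that, for {\em generic} $T$,
trianalytic subvarieties of $K$ are birational to quotients of tori by Weyl
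groups. By Ginzburg and Kaledin \cite{GK}, only the types $A$, $B$, $C$ can
appear. Subvarieties which stay trianalytic under all deformations were
studied by Soldatenkov and Verbitsky \cite{SV}, and Kurnosov \cite{Ku}
showed that in $K$ none of them is a torus. The examples known to us are
components of fixed loci. The first one is due to Kuznetsov (see
\cite{KV}), and many more are described in \cite{KMO}.

\medskip

In this paper we remove the genericity of $T$, and determine the
subvarieties themselves and not only their birational types. Write the
K\"ahler class of $K$ as
\[ \omega=\alpha-\eps\delta,\qquad \eps>0, \]
where $\alpha$ is a flat K\"ahler form on $T$ and $2\delta$ is the class of
the exceptional divisor of the Hilbert--Chow map. Let $p:T\to T'$ be an
unramified covering of tori, not necessarily preserving the origin. The
forms $\alpha$, $\sigma$ descend to $T'$. By a {\bf rotation group} of $T'$
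we mean a non-trivial finite group of affine automorphisms which preserves
$\alpha$ and $\sigma$ and contains no non-zero translations. Consider the
following families of subschemes $Z\subset T'$, where $k\ge1$.

\begin{itemize}
\item[(A)] $Z=\{z_0,\dots,z_k\}$, where the sum $\sum z_i$ is fixed.

\item[(B)] $Z=\Gamma z_1\sqcup\dots\sqcup\Gamma z_k\sqcup Z'$. Here $\Gamma$
is a rotation group, and $Z'$ is a fixed subscheme, possibly empty, which is
an isolated fixed point of $\Gamma$ in the Hilbert scheme of $T'$.

\item[(O)] $Z=\{\pm z,\pm\bi z,\pm\bj z\}\sqcup Z'$. Here the quaternion
group $\{\pm1,\pm\bi,\pm\bj,\pm\bk\}$ acts on $T'$ as a rotation group, and
$\bi$, $\bj$ have the same set $F\ni0$ of four fixed points. One assigns an
integer $s\ge0$ to each of the three non-trivial cosets of $F$ in the
$2$-torsion group $T'[2]$. The subscheme $Z'$ is given by the ideals
$\m_x^s$ at the twelve points $x$ of these cosets.
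\end{itemize}

The closure of the set of subschemes $p^{-1}(Z)$ lies in one fiber of the
summation map. We call it a subvariety {\bf of type A, B or O}.

\begin{theorem}\label{main}
Let $T$ be any complex torus of dimension $2$, and equip $K=K_n(T)$,
$n\ge2$, with the hyperk\"ahler metric in a K\"ahler class
$\alpha-\eps\delta$. Assume that one of the following holds.
\begin{enumerate}
\item $T$ is not algebraic.
\item $\eps$ is not in the countable field generated by the periods of
$\alpha$, $\sigma$, $\bar\sigma$.
\end{enumerate}
Then the irreducible trianalytic subvarieties of $K$ of positive dimension
are exactly the subvarieties of types A, B and O which lie in $K$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be such a subvariety, of dimension $2k$.
\begin{itemize}
\item In type A, $X\cong K_k(T')$ is a component of the fixed locus of a
group of translations.
\item In type B, $X$ is a component of the fixed locus of $\Gamma$ acting on
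a subvariety of type A. It is smooth, bimeromorphic to
$T'^k/(\Gamma^k\rtimes S_k)$, and deformation equivalent to the Hilbert
scheme of $k$ points on a K3 surface.
\item In type O, the normalization of $X$ is the Kummer surface of $T'$.
\end{itemize}
In particular, $X$ is smooth if $\dim X\ge4$.
\end{corollary}

For generic $T$ one has $\Gamma=\{\pm1\}$, type O does not occur, and we are
left with the Weyl groups $A_k$ and $B_k$. One might expect every
trianalytic subvariety to be a fixed component, and one might hope to drop
the assumptions (i), (ii). Both expectations are wrong, as we show in the
Appendix. We do not classify the additional subvarieties which can appear
when (i) and (ii) both fail.

\medskip

As in \cite{KV}, we begin by relating $X$ to a flat subtorus of $T^N$. We
measure the failure to be trianalytic by a Wirtinger inequality, an idea due
to Verbitsky \cite{V3} and also used in \cite{Ku}. The main new point is
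that this failure is a sum of non-negative local terms, one for each
collision of points, and that one can decide when these terms vanish.

\begin{itemize}
\item In Section \ref{flat}, we show that $X$ is swept out by punctual
subschemes of constant shape moving linearly on $T$.
\item In Section \ref{clusters}, we prove a local inequality for a collision
and study the case of equality.
\item In Section \ref{mirrors}, we add up the local terms and construct a
group containing a reflection for each collision.
\item In Section \ref{constant}, we determine the part of the subscheme
which does not move.
\item Sections \ref{higher} and \ref{surfaces} treat $\dim X\ge4$ and
$\dim X=2$, and complete the proof.
\item The Appendix contains the two counterexamples.
\end{itemize}

\section{Trianalytic subvarieties and flat subtori}\label{flat}

\subsection{The Wirtinger form}

Recall that $H^2(K,\R)=H^2(T,\R)\oplus\R\delta$, where $-\delta$ is the
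first Chern class of the tautological bundle $\calo^{[N]}$. A class $\beta$
on $T$ corresponds to the class $\sum x_i^*\beta$ on $T^N$; we denote all of
these by $\beta$. The Beauville--Bogomolov form is
$q(\beta+c\delta)=\int_T\beta^2-2Nc^2$.

Let $X\subset K$ be an irreducible subvariety of dimension $2k$ on which
$\sigma$ is generically non-degenerate. For real $(1,1)$-classes put
\[
b(\beta,\gamma)=k\,q(\sigma,\bar\sigma)\,
\frac{\int_X\beta\gamma(\sigma\bar\sigma)^{k-1}}{\int_X(\sigma\bar\sigma)^k},
\qquad Q=Q_X=b-q .
\]
We use the same formula for $b$ on generically finite covers of $X$. It is
compatible with pullback and is non-negative on semipositive forms.

\begin{lemma}[compare \cite{V3}]\label{wirt}
For every K\"ahler class $\omega$ one has $Q(\omega)\ge0$, with equality if
and only if $X$ is trianalytic for $\omega$. In that case $Q$ is positive
semidefinite on $H^{1,1}(K,\R)$, and $\omega$ lies in its kernel.
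\end{lemma}

\begin{proof}
Scale $\sigma$ so that $\omega,\Re\sigma,\Im\sigma$ is the hyperk\"ahler
triple. Then $q(\sigma,\bar\sigma)=2q(\omega)$. In suitable unitary
coordinates on a general tangent space of $X$ we have
$\sigma=\sum_{j=1}^k\lambda_j\,dx_j\wedge dy_j$ with $0<\lambda_j\le1$. The
space is quaternionic if and only if all $\lambda_j=1$. Now integrate the
identity
\[ \omega^2(\sigma\bar\sigma)^{k-1}
 =\frac1{2k^2}\Big(\sum_j\lambda_j^{-2}\Big)(\sigma\bar\sigma)^k . \]
The last claim holds because the K\"ahler cone is open.
\end{proof}

The pointwise inequality applies equally to flat tori.

\subsection{Linear subvarieties}

Identify the tangent space of $T$ with $\C^2$ by unitary coordinates, and let
$\h=\R\cdot SU(2)\subset\operatorname{End}\C^2$. Thus $|u|^2=\det u$, and
$\bar u$ is the adjoint of $u$.

Let $Y\subset T^N$ be a translate of a subtorus of dimension $2k$ with
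quaternionic tangent space, lying in a fiber of the summation map. Let
$y_a:Y\to T$ be the {\em distinct} coordinate projections, and $m_a$ their
multiplicities. In an orthonormal quaternionic basis, the differential of
$y_a$ is a row $\ell_a\in\h^k$, and
\begin{equation}\label{frame}
\sum m_a\ell_a=0,\qquad \sum m_a|\ell_a|^2=k .
\end{equation}
Choose subschemes $\zeta_a\subset\C^2$ of length $m_a$ supported at $0$.

\begin{defn}
The closure of the set of subschemes $Z_y=\bigsqcup_a(y_a(y)+\zeta_a)$, for
general $y\in Y$, is called a {\bf linear subvariety}.
\end{defn}

\begin{prop}\label{linear}
Under the assumptions of Theorem \ref{main}, every irreducible trianalytic
$X\subset K$ of positive dimension is linear.
\end{prop}

\begin{proof}
Let $Y\subset T^N$ be an irreducible subvariety which maps onto the
Hilbert--Chow image of $X$, and define $y_a$, $m_a$ as above. Take a compact
K\"ahler resolution $\wh Y$ of a component of $X\times_{T^{(N)}}Y$ dominating
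$X$. The pullbacks of $\sigma$ from $X$ and from $Y$ agree, so $\wh Y\to Y$
is generically finite. A general point of $\wh Y$ gives a subscheme
$\bigsqcup(y_a+\zeta_a)$. After blowing up, each $\zeta_a$ is a holomorphic
map from $\wh Y$ to a punctual Hilbert scheme. Let $\RR$, $\RR_a$ be the
pullbacks of the tautological bundles, and let $D$ be the divisor of the
determinant of the restriction map $\RR\to\bigoplus\RR_a$. Then
\begin{equation}\label{Dlambda}
\delta=D-\lambda,\qquad \lambda=\sum c_1(\RR_a),
\end{equation}
and $\lambda$ is the pullback of an ample class by the map $(\zeta_a)$. By
Lemma \ref{wirt},
\begin{equation}\label{kernel}
Q(\alpha)=\eps\, b(\alpha,\delta)=\eps^2Q(\delta).
\end{equation}
We claim that these numbers vanish. In case (ii) this is clear, because
$b(\alpha,\delta)$ and $Q(\delta)$ lie in the field of periods.

Let $T$ be non-algebraic. All curves in $T$, if there are any, are translates
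of one elliptic curve $E\ni0$. Write $a\sim b$ if $f=y_a-y_b$ maps $Y$ into
$E$. Otherwise $f^{-1}(0)$ contains no divisor of $Y$. Indeed, let $A$ be the
connected stabilizer of $Y$ in $T^N$. By Ueno's theorem
(\cite[Theorem 10.9]{U}), $Y/A$ is projective. So if $A$ acts trivially on
the values of $f$, then $f(Y)$ is a point or a translate of $E$. If $A$ acts
on them through $T$, then $f$ is a fiber bundle over $T$. If it acts through
$E$, then $f^{-1}(0)$ has codimension one in $f^{-1}(E)\ne Y$.

Components of $D$ contracted in $Y$ do not contribute to $b(\alpha,D)$. If
$T$ has no curves, we get $Q(\alpha)\le\eps b(\alpha,D)=0$. Otherwise, along
the remaining components,
\[ D\le\sum_{a<b,\ a\sim b}m_am_b\,(y_a-y_b)^*[0], \qquad [0]\in
\operatorname{Div}E . \]
To see this, take a linear coordinate $x$ which is non-constant on $E$. Within
each group of colliding points, multiply a polynomial basis of
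$\calo_{y_a+\zeta_a}$ by $\prod_{b<a}(x-x(y_b))^{m_b}$. The resulting sections
of $\RR$ have a block triangular matrix in $\bigoplus\RR_a$, with determinant
$\prod_{b<a}(x(y_a)-x(y_b))^{m_am_b}$.

Decompose $(\C^2)^N$ orthogonally as $V'\oplus V''$, where $V'$ consists of
the vectors whose equivalent coordinates are equal. Write
$\alpha=\alpha'+\alpha''$ accordingly. The $V''$-part of $\sigma$ vanishes on
$Y$, so the pointwise inequality in $V'$ gives
$b(\alpha',\alpha')\ge q(\alpha)$. Hence
$Q(\alpha)\ge b(\alpha+\alpha',\alpha'')\ge b(\alpha,\alpha'')$. Put
$s=\int_E\alpha$. Since
$\sum_{a<b,\,a\sim b}m_am_b(y_a-y_b)^*\alpha\le N\alpha''$, we obtain
\[ Q(\alpha)\le\eps\,b(\alpha,D)\le\frac{\eps N}{s}\,b(\alpha,\alpha'')
 \le\frac{\eps N}{s}\,Q(\alpha). \]
A pencil of divisors of degree $N$ on $E$ with sum zero is a curve in $K$ of
$\omega$-degree $s-\eps N$. So $\eps N<s$, and $Q(\alpha)=0$ as claimed.

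Thus the tangent spaces of $Y$ are quaternionic. The Gauss map of $Y$ is
holomorphic with values in a totally real submanifold, so it is constant, and
$Y$ is a translate of a subtorus. Each locus $y_a=y_b$ is now empty or of
codimension $2$, whence $b(\alpha,D)=0$. By \eqref{Dlambda} and
\eqref{kernel}, $b(\alpha,\lambda)=0$. On $Y$ the form
$\alpha(\sigma\bar\sigma)^{k-1}$ is a positive multiple of $\alpha^{2k-1}$.
Therefore the maps $\zeta_a$ are constant.
\end{proof}

The assumptions (i), (ii) will not be used again.

\section{Clusters}\label{clusters}

\begin{defn}
A {\bf cluster} is a finite collection of pairs $(u_a,\zeta_a)$, where the
{\bf velocities} $u_a\in\h$ are distinct and $\zeta_a\subset\C^2$ is a
subscheme of length $m_a$ supported at $0$.
\end{defn}

A cluster defines subschemes $Z_t=\bigsqcup(u_at+\zeta_a)$ for
$t\in\C^2\setminus0$. Let $\fa\subset\C[t_1,t_2]$ be the ideal of maximal
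minors of the map
\[ \C[x,y]\to\bigoplus\calo_{\zeta_a},\qquad
   f\mapsto\big(f(u_at+\cdot)\big)_a . \]
It has no zeros outside the origin. Denote by $e$ its Hilbert--Samuel
multiplicity, and put
\[ I=\sum_a m_a|u_a|^2,\qquad U=\sum_{a<b}\frac{m_am_b}{|u_a-u_b|^2}. \]
The numbers $e$ and $IU$ do not change if we apply non-zero quaternions to
$t$ or to the plane containing $Z_t$.

\subsection{The local inequality}

We use Nakajima's hyperk\"ahler metric on the Hilbert scheme of $\C^2$
(\cite[Chapter 3]{N}), and the usual formula for the potential of a quotient
(\cite{HKLR}). For a subscheme $Z$ and $0\ne v\in\det\calo_Z$ put
\[ \phi(Z,v)=\min_h\big(|B_1|_h^2+|B_2|_h^2+|1|_h^2-\log|v|_h^2\big). \]
Here $B_1$, $B_2$ are the multiplications by $x$, $y$, and $h$ runs over
Hermitian metrics on $\calo_Z$. The function of $h$ is geodesically convex
with a unique, non-degenerate, critical point, at which $|1|_h^2$ is the
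length of $Z$. For a local holomorphic frame $v$, the K\"ahler form is
$\frac{\sqrt{-1}}2\partial\bar\partial\phi$.

Near $Z_t$, the Hilbert scheme is the symplectic product of the spaces
$\C^2\times M_a$, where $M_a$ parametrizes subschemes of length $m_a$ with
center of mass $0$. We take for $v$ a product of translation invariant frames
near the $\zeta_a$, and write simply $\phi$.

\begin{prop}\label{local}
Every cluster satisfies $e\le2IU$. If equality holds, then
\begin{equation}\label{central}
\sum_{b\ne a}m_b\frac{u_a-u_b}{|u_a-u_b|^4}=\frac UI\,u_a
\quad\text{for all $a$}
\end{equation}
(when $I>0$), and for every $\eta\in T_{\zeta_a}M_a$ the derivative
$(\eta\phi)(Z_t)$ stays bounded as $t\to0$.
\end{prop}

A cluster with $e=2IU$ will be called {\bf extremal}. The equations
\eqref{central} are a quaternionic form of the equilibrium conditions of
Stieltjes and Calogero.

\begin{proof}
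We first show that on subschemes $\bigsqcup(x_a+\zeta_a)$, with $x_a=w_a/r$,
distinct $w_a$ and $r\to0$,
\begin{equation}\label{expansion}
\phi=\sum m_a|x_a|^2+\mathrm{const}
 -\sum_{a<b}\frac{m_am_b}{|x_a-x_b|^2}+O(r^3),
\end{equation}
where the remainder is real analytic in $(r,w)$. Equip each
$\calo_{\zeta_a}$ with its minimizing metric. Write
$h=g^*\exp(r^2\xi)g$, where $g$ is positive and block diagonal, and $\xi$ is
Hermitian with zero diagonal blocks. The function to be minimized becomes
\[ \sum m_a|x_a|^2+\Psi_0(g)+r^2\Psi_1(g,\xi,w,r). \]
Here $\Psi_0$ is the sum of the functions for the separate $\zeta_a$, the
function $\Psi_1$ is analytic, and
\[ \Psi_1(1,\xi,w,0)=\sum_{a<b}\big(|w_a-w_b|^2|\xi_{ab}|^2
   +2\Re\la\xi_{ab}1_b,1_a\ra\big). \]
The equations $\partial_g\Psi_0+r^2\partial_g\Psi_1=0$,
$\partial_\xi\Psi_1=0$ are non-degenerate at $r=0$, so their solution is
analytic. Since $|1_a|^2=m_a$, the minimum of the last displayed expression
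is $-\sum m_am_b|w_a-w_b|^{-2}$. This proves \eqref{expansion}.

In particular, $\phi(Z_t)=I|t|^2+\mathrm{const}-U|t|^{-2}+O(|t|^{-3})$. Blow
up $\C^2$ over $0$ until $t\mapsto Z_t$ is a morphism, and let $\kappa$ be
the pullback of the K\"ahler form. Then $\fa$ generates an invertible ideal
$\calo(-D)$ with $D^2=-e$, and
$\frac{\sqrt{-1}}2\partial\bar\partial\phi=\kappa+\pi[D]$. Hence
$\int_D\kappa=\pi e$, and Stokes' formula gives
\[ \int_{|t|<R}\kappa^2+\pi^2e=\pi^2(I^2R^4+2IU)+o(1),\qquad R\to\infty. \]
The holomorphic symplectic form pulls back to $I\,dt_1\wedge dt_2$. By the
pointwise Wirtinger inequality, the integral is at least $\pi^2I^2R^4$. So
$e\le2IU$, and equality forces the tangent planes of the surface $\{Z_t\}$ to
be quaternionic.

Assume this. The symplectic normal bundle of the surface is then also its
Hermitian normal bundle. So for a holomorphic section $\eta$ of this bundle,
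$\eta\phi$ is a holomorphic function of $t\ne0$, and it extends to $t=0$ by
Hartogs' theorem. This applies to the constant sections
$\eta\in T_{\zeta_a}M_a$.

It also applies to translations $\eta=(v_a)$ with $\sum m_a\bar u_av_a=0$.
For these, \eqref{expansion} shows that $\eta\phi\to0$ at infinity, so
$\eta\phi=0$. Denoting the left side of \eqref{central} by $f_a$, the leading
term gives $\sum m_a\la v_a,f_at\ra=0$ for all such $(v_a)$. Hence $f_a=u_ac$
for some $c\in\h$, and $Ic=\sum m_a\bar u_af_a=U$.
\end{proof}

\subsection{Some extremal clusters}

In this subsection, a cluster may contain a pair $(0,\zeta_0)$. If it does
not, we say that $\zeta_0$ is empty and $m_0=0$.

\begin{lemma}\label{reduced}
Suppose that the non-zero velocities of an extremal cluster form a group of
order $2$ or $3$, and all carry the same subscheme $\zeta$. Then $\zeta$ is a
reduced point.
\end{lemma}

\begin{proof}
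We may take $u_a=\operatorname{diag}(\gamma_a,\bar\gamma_a)$. The diagonal
torus of $GL_2$ acts on the pairs $(\zeta,\zeta_0)$ and preserves $e$.
Multiplicity is upper semicontinuous, so by Proposition \ref{local} a limit
of extremal clusters is extremal. Thus we may assume that $\zeta$ and
$\zeta_0$ are monomial.

Cut the Young diagrams of all $\zeta_a$ into columns $c$, of heights $h_c$ in
the $y$-direction. Given numbers $x_c\in\C$, consider the ideal generated by
\[ y^jf_j(x),\qquad f_j=\prod_{h_c>j}(x-x_c),\qquad j\ge0. \]
For $x_c=\gamma_a\tau$, $c\in\zeta_a$, this is the ideal of $Z_{(\tau,0)}$.
The monomials $x^iy^j$ with $i<\deg f_j$ give a frame $v'$ for all values of
the $x_c$. If $v$ is the product of the monomial frames of the $\zeta_a$,
then $v'=\pm\Delta v$, where
\[ \Delta=\prod_{a<b}\ \prod_{c\in\zeta_a,\ d\in\zeta_b}
   (x_c-x_d)^{\min(h_c,h_d)} . \]
So $\phi-\log|\Delta|^2=\phi(\cdot,v')$ is a smooth function of the
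coefficients of the $f_j$. Take the index $a$ with $\gamma_a=1$, and let
$\eta\in T_{\zeta_a}M_a$ be a variation of its columns. By Proposition
\ref{local}, $\eta\log\Delta$ is bounded as $\tau\to0$.

If $\zeta$ has columns of heights $h>h'$, move them with speeds $1/h$ and
$-1/h'$. Then
\[ \tau\cdot\eta\log\Delta=\sum_{b\ne a}\sum_{d\in\zeta_b}
 \Big(\frac{\min(h,h_d)}h-\frac{\min(h',h_d)}{h'}\Big)\frac1{1-\gamma_b}. \]
All brackets are non-positive, those with $h_d=h'$ are negative, and
$\Re(1-\gamma_b)^{-1}>0$. So the sum is not zero, a contradiction.

If $\zeta$ has two columns of equal height $h$, deform their factor
$(x-\tau)^2$ to $(x-\tau)^2-s$. Then
\[ \tau^2\cdot\eta\log\Delta=-\sum_{b\ne a}\sum_{d\in\zeta_b}
   \frac{\min(h,h_d)}{(1-\gamma_b)^2}\ne0, \]
because $\Re(1-\gamma_b)^{-2}\in\{1,\frac14,\frac16\}$. So $\zeta$ has one
column. By symmetry, it has one row.
\end{proof}

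A {\bf pair} is a cluster formed by $(0,\zeta_0)$ and two reduced points with
velocities $\pm1$. An {\bf octahedron} is formed by $(0,\zeta_0)$ and six
reduced points with velocities $\pm1,\pm\bi,\pm\bj$. We have
\begin{equation}\label{values}
\begin{aligned}
\text{pair:}&\quad U/I=\tfrac18+m_0, & 2IU&=1+8m_0,\\
\text{octahedron:}&\quad U/I=\tfrac98+m_0, & 2IU&=81+72m_0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{pairoct}
Let $c$ be the order of vanishing of $\fa$ at $0$. For a pair, $c^2=2IU$ if
and only if $\zeta_0$ is given by a power $\m^s$ of the maximal ideal,
$s\ge0$. For an octahedron, $c^2=2IU$ if and only if $\zeta_0$ is empty.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $\zeta_0$, and $s$ its order of vanishing. Then
$m_0\ge s(s+1)/2$, with equality only for $J=\m^s$. The ideal $\fa$ is
generated by the maximal minors of the evaluation of $J$ at the moving
points.

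For a pair, evaluate $f$ and $xf$, where $f\in J$ has order $s$. This gives
$c\le2s+1$, so $c^2=1+8m_0$ forces $J=\m^s$. Conversely, for $J=\m^s$ a
non-zero minor needs one even and one odd monomial, so $c=2s+1$.

For an octahedron with $\zeta_0$ empty, a non-zero minor needs three even and
three odd monomials. The least possible degrees are $0,2,2$ and $1,1,3$, and
they are attained. So $c=9$.

Now take any octahedron with $c^2=81+72m_0$. Let $J_j$ be the space of initial
forms of degree $j$ of elements of $J$, and $r_j$ the rank of its evaluation
at $t,\bi t,\bj t$ for general $t$. Multiplying a non-zero element of $J_s$
by forms, we find $r_s\ge1$, $r_{s+1}\ge2$ and $r_{s+2}=r_{s+3}=3$. Therefore
\[ c\le6s+15-2r_s-2r_{s+1}\le6s+9. \]
On the other hand, $c$ is an odd multiple of $3$, and $c>3(2s+1)$. So
$c=6s+9$, $r_s=1$, $r_{s+1}=2$ and $m_0=s(s+1)/2+s$.

Apply these rank conditions at $t$ and at $\bi t$. A form in $J_s$ vanishing
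at $t$, or a form in $J_{s+1}$ vanishing at $t$ and $\bi t$, must vanish at
all four points $t,\bi t,\bj t,\bk t$ of $\mathbb P^1$. Counting zeros gives
$\dim J_s\le\lfloor s/4\rfloor+1$ and
$\dim J_{s+1}\le2\lfloor(s+1)/4\rfloor+2$. Hence
\[ s=m_0-\frac{s(s+1)}2\ge2s-\lfloor s/4\rfloor-2\lfloor(s+1)/4\rfloor, \]
which holds only for $s=0$.
\end{proof}

\section{Mirrors and reflections}\label{mirrors}

\subsection{A criterion for a linear subvariety to be trianalytic}

Let $X$ be a linear subvariety. A {\bf mirror} is a component
$\Sigma\subset Y$ of one of the loci $y_a=y_b$, $a\ne b$. It has codimension
$2$. Let $u_a\in\h$ be the restriction of $\ell_a$ to the normal plane of
$\Sigma$. Grouping together the indices for which the $y_a$ agree on
$\Sigma$, we obtain the {\bf clusters at $\Sigma$}. Denote their invariants by
$\fa_j,e_j,I_j,U_j$. Then $\sum I_j=1$. Put $U_\Sigma=\sum U_j$, and let
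$e_\Sigma$ be the multiplicity of $\prod\fa_j$.

\begin{prop}\label{criterion}
A linear subvariety is trianalytic for a K\"ahler class $\alpha-\eps\delta$
if and only if $e_\Sigma\ge2U_\Sigma$ for all mirrors. In this case
$Q(\delta)=0$, all clusters are extremal, and the clusters with $I_j>0$ at a
given mirror have the same ratio $U_j/I_j$.
\end{prop}

\begin{proof}
In \eqref{Dlambda} we now have $\delta=D$, and $D$ is contracted in $Y$. So
$Q(\alpha)=Q(\alpha,\delta)=0$ and $Q(\alpha-\eps\delta)=\eps^2Q(\delta)$.
Over a general point of $\Sigma$, the ideal of $D$ is generated by
$\prod\fa_j$. Therefore
\[ b(\delta,\delta)=-\sum_\Sigma w_\Sigma e_\Sigma,\qquad
 w_\Sigma=k\,q(\sigma,\bar\sigma)
 \frac{\int_\Sigma(\sigma\bar\sigma)^{k-1}}{\int_Y(\sigma\bar\sigma)^k}>0 . \]
The class of the locus $y_a=y_b$ is the pullback of
$\sigma\bar\sigma/q(\sigma,\bar\sigma)$ from $T$ by $y_a-y_b$. Hence the sum
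of $w_\Sigma$ over its components is $|\ell_a-\ell_b|^4/k$. At these
components $|u_a-u_b|=|\ell_a-\ell_b|$. By \eqref{frame},
\[ \sum_\Sigma w_\Sigma U_\Sigma
 =\frac1k\sum_{a<b}m_am_b|\ell_a-\ell_b|^2=N . \]
Since $q(\delta)=-2N$, we arrive at
\[ Q(\delta)=\sum_\Sigma w_\Sigma(2U_\Sigma-e_\Sigma). \]
Teissier's Minkowski inequality for multiplicities (\cite[\S1.6.B]{L}),
Proposition \ref{local} and the Cauchy--Schwarz inequality give in turn
\[ \sqrt{e_\Sigma}\le\sum_j\sqrt{e_j}\le\sum_j\sqrt{2I_jU_j}
   \le\sqrt{2U_\Sigma}. \]
All claims now follow from Lemma \ref{wirt}.
\end{proof}

\subsection{The group of a trianalytic subvariety}

From now on, $X$ is linear and trianalytic, with normalization $\wt X$. Let
$G$ be the group of automorphisms of $Y$ which permute the pairs
$(y_a,\zeta_a)$. It is finite and acts by affine quaternionic isometries. The
map $y\mapsto Z_y$ identifies $Y/G$ bimeromorphically with $X$. Since $Y/G$ is
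finite over $T^{(N)}$, the inverse is a morphism $\wt X\to Y/G$. It is a
crepant resolution, because $\wt X$ is symplectic.

Let $G_\Sigma\subset SU(2)$ be the pointwise stabilizer of a mirror. Over a
general point of $\Sigma$, the manifold $\wt X$ is the product of a smooth germ
and the minimal resolution $S_\Sigma$ of $\C^2/G_\Sigma$.

\begin{lemma}\label{mirror}
For each cluster at $\Sigma$ with $I>0$, the map $t\mapsto Z_t$ induces an
immersion of $S_\Sigma$ into the Hilbert scheme. Moreover, $G_\Sigma\ne1$.
\end{lemma}

\begin{proof}
Locally over $T^{(N)}$, the Hilbert scheme is a product over the clusters. So
each cluster gives a morphism from $S_\Sigma$. It multiplies the symplectic
form by $I$, hence is an immersion. If $G_\Sigma=1$, then $Z_t$ extends to a
flat family over $\C^2$. The idempotents of its branches extend over $t=0$ by
Hartogs' theorem, so the branches cannot meet. This contradicts the definition
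of a mirror.
\end{proof}

A rotation group $\Gamma$ of a $2$-dimensional torus embeds into $SU(2)$, and
its elements have integer traces. So it is cyclic of order $2,3,4,6$, or binary
dihedral of order $8,12$, or binary tetrahedral (see \cite{F}). We denote its
element of order $2$, if any, by $-1$. This element has $16$ fixed points, and
an element $\theta$ of order $3$ has $9$. A point is {\bf special} if its
stabilizer is non-trivial.

\begin{lemma}\label{coset}
Suppose that a coset of a finite subgroup $C$ consists of special points. Then
either the coset lies in $\Fix(-1)$, or $3C=0$ and $|C|\le9$. If $|C|=9$ and
$\Gamma$ is not binary tetrahedral, the coset is $\Fix(\theta)$.
\end{lemma}

\begin{proof}
This is clear for $|\Gamma|=3$. Otherwise put the origin in $\Fix(-1)$. Each
$\Fix(\theta)$ is stable under $-1$, so it is a translate of
$C_\theta=\ker(1-\theta)\cong\mathbb F_3^2$ by a $2$-torsion point. There are
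at most four subgroups of order $3$. Any two generate a group containing $-1$,
so their planes $C_\theta$ meet only in $0$. Thus special points are
$6$-torsion, and one which is not in $\Fix(-1)$ is determined by its
$3$-primary part. If the coset contains such a point, then $3C=0$. An affine
hyperplane of $\mathbb F_3^4$ meets $\bigcup C_\theta$ in at most
$9+3\cdot3<27$ points, so $|C|\le9$. In the last case of the lemma there is
only one subgroup of order $3$, and it fixes at least $8$ points of the coset.
\end{proof}

View $\h^k$ as a left module with the Hermitian product
$\la\ell,\ell'\ra=\ell\ell'^*$. A {\bf reflection} is an element $g\in G$ whose
fixed locus has codimension $2$. It acts on rows by
\begin{equation}\label{reflection}
v+u\rho\mapsto v+u\gamma\rho\qquad(v\perp\rho,\ u\in\h),
\end{equation}
where $\gamma\ne1$ has finite order. Non-zero multiples of $\rho$ are called
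{\bf roots}. By Lemma \ref{mirror}, {\em every non-zero difference
$\ell_a-\ell_b$ is a root}.

Let $H\subset G$ be the subgroup of translations, $Y'=Y/H$, and $H_a\subset T$
the image of $H$ under the linear part of $y_a$. The group $H_a$ depends only
on the $G$-orbit of $\ell_a$. A root $\rho$ defines a subtorus
$B_\rho\subset Y'$ of dimension $2$, the image of $1-g$.

\begin{lemma}\label{minuscule}
If $\la\ell_a,\rho\ra\ne0$, then $y_a$ induces an isomorphism
$B_\rho\to T/H_a$. In particular, $|\la\ell,\rho\ra|$ takes at most one
non-zero value as $\ell$ runs over the $G$-orbit of $\ell_a$.
\end{lemma}

\begin{proof}
The reflections with root $\rho$ generate a subgroup of $G/H$ which acts on
$B_\rho$ as a rotation group. Choose in it an element $g$ of order $2$, or of
order $3$ if the group has order $3$. Let $C$ be the kernel of the isogeny
$B_\rho\to T/H_a$. If $t\in B_\rho$ and $t-gt\in C$, then $y_a$ agrees with
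$y_a\circ\tilde g$ at a lift of $t$, for a suitable lift $\tilde g\in G$ of
$g$. So this lift of $t$ is on a mirror with root $\rho$, and $t$ is special.
These $t$ form a coset of size $16|C|$, respectively $9|C|$. By Lemma
\ref{coset}, $C=0$. The last claim follows by comparing volumes.
\end{proof}

\section{The constant part}\label{constant}

\begin{prop}\label{const}
Let $p:T\to T'$ be a covering and $\Gamma$ a rotation group of $T'$. Suppose
that the subschemes $p^{-1}(\Gamma z)\sqcup Z_0$, with $Z_0$ fixed, sweep out a
trianalytic surface. Then this surface is of type B.
\end{prop}

\begin{proof}
Let $f:S\to T'/\Gamma$ be the minimal resolution, a K3 surface. It is the
normalization of our surface. Let $\varpi:T\to T'/\Gamma$ be the projection,
$d$ its degree, and $J$ the ideal of $Z_0$. By Lemma \ref{mirror}, $Z_0$ lies
over special points. Its length is $N-d$.

Let $\E$ be the kernel of $\RR\to\calo_{Z_0}\otimes\calo_S$. This is a vector
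bundle of rank $d$ with $c_1=-\delta$, equal to $\varpi_*\calo_T$ away from the
exceptional curves. Its fiber at a subscheme $Z$ is the image of $J$ in
$\calo_Z$. So $\varpi_*J\subset f_*\E$, and these sections generate $\E$. Hence
$R^1f_*\E=0$, and $\chi(\E)=d-N+l$, where $l\ge0$ is the length of
$f_*\E/\varpi_*J$.

Since $\int_S\sigma\bar\sigma=d\,q(\sigma,\bar\sigma)$, the equality
$Q(\delta)=0$ says that $\int_S\delta^2=-2Nd$. By Riemann--Roch,
\[ \chi(\cEnd\E)=2d\chi(\E)-2d^2-\textstyle\int_S\delta^2=2dl\ge0 . \]
The reflexive hull of $f_*\cEnd\E$ is $\mathcal A=\cEnd(\varpi_*\calo_T)$. As a
sheaf, $\mathcal A$ is the direct image of the structure sheaf of the
normalization of $T\times_{T'/\Gamma}T$. This is a disjoint union of tori, so
$\chi(\mathcal A)=0$. Thus
\[ \chi(\cEnd\E)=-\operatorname{length}(\mathcal A/f_*\cEnd\E)
   -\operatorname{length}R^1f_*\cEnd\E . \]
Comparing the two formulas, we find
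\[ f_*\E=\varpi_*J,\qquad f_*\cEnd\E=\mathcal A,\qquad R^1f_*\cEnd\E=0 . \]
So $\varpi_*J$ is an $\mathcal A$-submodule of $\varpi_*\calo_T$. The deck
transformations of $p$ are sections of $\mathcal A$. So are the elements of
$\Gamma$, acting on the direct summand of functions on $T'$. Therefore
$Z_0=p^{-1}(Z')$ with $Z'$ invariant under $\Gamma$.

It remains to see that $Z'$ is isolated. This is a question at each special
point $z$, so replace $S$ by the minimal resolution of $\C^2/\Gamma_z$, and
$\E$, $J$ by the bundle and the ideal defined by one cluster. We have shown
that $H^0(\E)=J$, that $\operatorname{End}\E=\C[x,y]\rtimes\Gamma_z$, and that
$\operatorname{Ext}^{>0}(\E,\E)=0$. On a smooth irreducible variety with
trivial canonical class which is proper over an affine variety, a non-zero
bundle with no higher self-extensions, whose endomorphism algebra has finite
global dimension, induces a derived equivalence with this algebra
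(\cite[Proposition 2.2]{BK}). For $\E^\vee$, the equivalence takes $\calo_S$ to
$J$. Hence $\operatorname{Ext}^1(J,J)^{\Gamma_z}=H^1(\calo_S)=0$. This group
contains the tangent space $\operatorname{Hom}(J,\C[x,y]/J)^{\Gamma_z}$ of the
fixed locus.
\end{proof}

\section{Subvarieties of dimension at least four}\label{higher}

Let $k\ge2$, and let $L$ be the $G$-orbit of a non-zero $\ell_a$. By
\eqref{frame}, the differences $\ell_a-\ell_b$ span $\h^k$. An invariant row is
orthogonal to all roots, so it is zero. In particular, the sum of the elements
of $L$ is zero.

The orbit $L$ spans $\h^k$. Indeed, suppose that $\ell_b$ is outside its span
$V$. For $\ell\in L$, the root $\ell-\ell_b$ is not in the invariant subspace
$V$, so it is orthogonal to $V$. Then every $\ell\in L$ equals the projection
of $\ell_b$ to $V$, which is absurd.

\begin{lemma}\label{lines}
An affine quaternionic line not passing through $0$ contains at most two
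elements of $L$.
\end{lemma}

\begin{proof}
Suppose that it contains at least three. Write them as $v+u_j\rho$, where
$\rho$ is a root and $0\ne v\perp\rho$. After rescaling, $|\rho|=|u_j|=1$. By
\eqref{reflection}, the set $\{u_j\}$ is stable under right multiplication by
$\gamma$, so $\sum u_j=0$. Choose $\ell'=v'+u'\rho\in L$, $v'\perp\rho$, with
$\Re\la v,v'\ra<0$. By Lemma \ref{minuscule}, $|u'|$ is $0$ or $1$. Put
\[ x=\la v,v-v'\ra,\qquad w_i=u_i-u',\qquad\text{so that }\Re x>|v|^2>0 . \]
The product of $v+u_j\rho$ with the root $v+u_i\rho-\ell'$ is $x+u_j\bar w_i$.
By Lemma \ref{minuscule}, each $i$ is of one of two kinds.
\begin{itemize}
\item None of these products is zero. Then $\Re(\bar xu_j\bar w_i)$ is
independent of $j$, hence zero.
\item We have $x=-u_j\bar w_i$ for some $j$, and the other $u_{j'}$ are
equidistant from $u_j$.
\end{itemize}
If all $i$ are of the first kind, summing over $i$ gives
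$\Re(\bar xu_j\bar u')=0$, and then $i=j$ gives $\Re x=0$. So the second kind
occurs. For its index $j$ the set does not contain $-u_j$, hence $\gamma$ has
order $3$ and the common distance is $\sqrt3$. As $\sum u_j=0$, there are
exactly three points. Replacing $\rho$ by $u_1\rho$, we may take them to be the
cube roots of unity in a subfield $\C\subset\h$. Two indices of the first kind
would give $x\perp\C$. So at least two, say $1$ and $2$, are of the second
kind.

If $u'=0$, then $-x$ is a cube root of unity, so $|v|^2<\Re x=\frac12$. But then
\[ \tfrac34=|\Im x|^2\le|v|^2|v'|^2=|v|^2(1+|v|^2)<\tfrac34 . \]
If $|u'|=1$, subtracting the equations for $i=1,2$ shows that $x\in\C$ and
$|x|=1$. Then $u'\in\C$ and $|w_1|=|w_2|=1$, so $u'=-u_3$ and $w_3=2u_3$. The
index $3$ is not of the second kind, since $|x|\ne2$, and not of the first,
since $\Re x\ne0$.
\end{proof}

Thus if $\ell,\ell'\in L$ are not proportional, every reflection with root
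$\ell-\ell'$ has $\gamma=-1$ and exchanges them, and $\la\ell,\ell'\ra$ is real.

\begin{lemma}\label{AB}
Either (A) $L$ is the set of vertices of a regular $k$-simplex and
$G/H=S_{k+1}$; or (B) $L$ consists of roots and lies on $k$ mutually orthogonal
lines. In both cases $L$ contains all non-zero $\ell_a$. In case (A), no
$\ell_a$ is zero.
\end{lemma}

\begin{proof}
Scale $L$ to unit length. If two of its elements are proportional, then all its
elements are roots. By Lemma \ref{minuscule}, $|\la\ell,\ell'\ra|$ is $0$ or
$1$ on $L$. This is (B).

Otherwise all products are real. Let $\tau=\la\ell_1,\ell_2\ra>-1$ be the
smallest, and let $\ell$ be a third element of $L$. By Lemma \ref{minuscule},
$\la\ell,\ell_1-\ell_2\ra$ is $0$ or $\pm(1-\tau)$, and minimality of $\tau$
excludes the latter. Put $h=\la\ell,\ell_1\ra=\la\ell,\ell_2\ra$. Suppose that
$h\ne\tau$. The same lemma for the root $\ell-\ell_1$ gives $h=(1+\tau)/2>0$,
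and the reflection takes $\ell_2$ to $\ell'=\ell_1+\ell_2-\ell$. Since $L$ has
sum zero, some $\ell_3\in L$ has a negative product with $\ell_1+\ell_2$, and
so $\la\ell_3,\ell_1\ra=\la\ell_3,\ell_2\ra=\tau$. Applying the first
observation to the pair $\ell_1,\ell_3$, we get
\[ 2\tau=\la\ell+\ell',\ell_3\ra=\la\ell+\ell',\ell_1\ra=1+\tau, \]
which is false. So all products equal $\tau$, and we have (A). The roots are
then the multiples of the edges. A vertex is not a root, so no $\ell_a$
vanishes.

Let $L'$ be another orbit of non-zero $\ell_a$. A simplex has no $k$ mutually
orthogonal edges, so $L$ and $L'$ are of the same kind. In case (A), the
stabilizer of $\ell'\in L'$ has order $k!$ and is generated by reflections, so
it is the stabilizer of a vertex $\ell\in L$. Then $\ell'-\ell$ is a root
proportional to $\ell$, which is impossible.

In case (B), choose an orthonormal basis $e_1,\dots,e_k\in L$. The group
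permutes the axes, so every root is a multiple of some $e_i$ or $e_i-ce_j$ with
$|c|=1$. Suppose that $\ell'=c_1e_1+c_2e_2\in L'$ with $|c_1|=|c_2|$. For each
$ue_1\in L$, the row $\ell'-ue_1$ is a root, so $|c_1-u|\le|c_1|$. But the mean
value of $|c_1-u|^2$ is $|c_1|^2+1$. Finally, if $\ell'=ce_1$, a reflection
with root $\ell'-e_2$ must take $e_2$ to $\ell'$, so $L'=L$.
\end{proof}

\begin{prop}\label{dim4}
If $k\ge2$, then $X$ is of type A or B.
\end{prop}

\begin{proof}
Let $\ell_a,\ell_b\in L$ be non-proportional. A reflection fixing a component
of $y_a=y_b$ exchanges the linear parts of these maps, hence the maps
themselves. So all non-constant $y_a$ form one $G$-orbit and carry the same
$\zeta$. By Lemma \ref{lines}, $a$ and $b$ make up a whole cluster at this
mirror. By Lemma \ref{reduced}, $\zeta$ is a reduced point.

If $\ell_{a'}=\ell_a$, the reflections exchanging $a,b$ and $a',b$ have the
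same linear part, so $y_a$ and $y_{a'}$ lie in one $H$-orbit. Let
$p:T\to T'=T/H_a$ be the projection. We obtain one map $z_\ell:Y'\to T'$ for
each $\ell\in L$, and the moving part of $Z_y$ is $p^{-1}\{z_\ell(y)\}$. In
case (A), the $k+1$ maps $z_\ell$ have constant sum and satisfy no other
relation. So $X$ is of type A.

In case (B), put $z_i=z_{e_i}$. The map $(z_1,\dots,z_k):Y'\to T'^k$ is onto.
By Lemma \ref{minuscule}, each $z_\ell$ with $\ell\in\h e_1$ is an isomorphism
on $B_{e_1}$, so it has connected fibers. These maps therefore have the same
fibers, and form a set $\Gamma z_1$, where $\Gamma$ is a set of affine
automorphisms of $T'$ with distinct linear parts in $SU(2)$. A reflection
exchanging $\gamma z_1$ and $z_2$ takes $\Gamma z_1$ to
$\Gamma\gamma^{-1}z_2$. This is the set of all $z_\ell$ with $\ell\in\h e_2$,
whatever $\gamma\in\Gamma$ is. So $\Gamma$ is a rotation group, and
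\[ Z_y=p^{-1}(\Gamma z_1\sqcup\dots\sqcup\Gamma z_k)\sqcup Z_0 . \]
If $Z_0$ is not empty, consider the linear surface swept out by
$p^{-1}(\Gamma z)\sqcup Z_0$ in a translate of a smaller generalized Kummer
variety. Its clusters with $I>0$ at a point $z$ are those of $X$ along $z_1=z$.
By Proposition \ref{criterion} it is trianalytic, and Proposition \ref{const}
describes $Z_0$.
\end{proof}

\section{Surfaces}\label{surfaces}

Let $k=1$. Then $\Gamma=G/H$ is a rotation group of $T'=Y'=\C^2/\Lambda$. By
Lemma \ref{minuscule}, each $H$-orbit of non-constant $y_a$ consists of the
branches of $p^{-1}$ for a covering $p:T\to T'$. These coverings form a finite
set $\PP$, on which $\Gamma$ acts freely. A cluster at $z\in T'$ is located at
a point $x\in T$. It consists of all $p\in\PP$ with $p(x)=z$, with velocities
$(dp)^{-1}$, together with the constant part at $x$. By Lemma \ref{mirror},
\begin{equation}\label{collide}
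p\ne p',\quad p(x)=p'(x)=z\quad\Longrightarrow\quad z\text{ is special.}
\end{equation}
Let $R$ be the ring of quaternions preserving $\Lambda$. Its elements have
integer trace and norm, and $R^\times$ is a rotation group.

\subsection{Several orbits}

\begin{lemma}\label{orth}
Let $p,p'\in\PP$ lie in different $\Gamma$-orbits, and put $r=dp'(dp)^{-1}$.
Then $r\in R$ and $r^2=-1$. The common values $p(x)=p'(x)$ are four points of
$\Fix(-1)$.
\end{lemma}

\begin{proof}
First, $r$ is not the linear part of an element of $\Gamma$. Otherwise
$p+c\in\PP$ for some $c\ne0$. Take $g=-1$, or $g=\theta$ if $|\Gamma|=3$. By
\eqref{collide} and Lemma \ref{coset}, the solutions of $z=g(z+c)$ lie in
$\Fix(g)$, which forces $c=0$.

We may assume that $|r|\ge1$. Choose $p'$ in its orbit so that $\Re r$ is
minimal. Then $\Re r\le0$ and $|1-r|^2\ge2$. The common values of $p$ and $p'$
form a coset of
\[ C=\big((1-r)^{-1}\Lambda+\Lambda\big)/\Lambda,\qquad
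 |C|=|1-r|^4\,[\Lambda:\Lambda\cap(1-r)^{-1}\Lambda]. \]
We apply Lemma \ref{coset}. If the coset lies in $\Fix(-1)$, then
$w=2(1-r)^{-1}$ is in $R$ and has norm $1$ or $2$. For norm $2$ we get
$r^2=-1$ and $r=w-1\in R$. For norm $1$ we get $r=1-2\bar w$, so $r^2=-3$, the
value $r=-1$ having been excluded.

Otherwise $|C|=9$, and both $9/|1-r|^2$ and $9/|1-r|^4$ are integers. So
$|1-r|^2=3$, the index above is $1$, and $r\in R$. Then $r^2=-2$, or $r$ has
order $3$. In the latter case $R^\times$ has two different subgroups
$\la r\ra$, $\la\theta\ra$ of order $3$, so it is binary tetrahedral while
$\Gamma$ is not. Lemma \ref{coset} gives $\ker(1-r)=C=\ker(1-\theta)$, which is
impossible as $-1\in\la r,\theta\ra$.

Thus the minimum of $\Re r$ over the orbit of $p'$ is zero. The mean is also
zero, so $\Re r=0$ for every choice of $p'$, and the analysis applies to all of
them. Velocities from different orbits are therefore orthogonal in $\h=\R^4$.
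In particular $\Gamma$ does not span $\h$, so it is cyclic. The ratio of
squared lengths is $1$, $2$ or $3$, and if it is $2$, the common values are
fixed by $\theta$.

It remains to exclude different lengths. If they occur, they occur within a
cluster at some point $z$. Its velocities form regular $\nu$-gons,
$\nu=|\Gamma_z|\le6$, in orthogonal subspaces. Let $\rho_j$ be their squared
radii and $m_j$ their multiplicities. By \eqref{central},
\[ \frac UI=\frac{\nu^2-1}{24}\,\frac{m_j}{\rho_j^2}
 +\sum_{i\ne j}\frac{\nu m_i}{(\rho_i+\rho_j)^2}+\frac{m_0}{\rho_j^2}
 \qquad\text{for all }j. \]
Scale so that the smallest $\rho_j$ is $1$, and let $\rho$ be the largest.
Either $\rho=3$, or $\rho=2$ and $\nu\ge3$. In both cases
\[ \frac1{(1+\rho)^2}\le\frac{\nu^2-1}{24\nu}<\frac{\rho^2}{(1+\rho)^2}. \]
Comparing the coefficients of each multiplicity, we see that the expression for
the smallest polygon is strictly greater than that for the largest. This is a
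contradiction.
\end{proof}

\begin{lemma}\label{redsurf}
All moving points are reduced.
\end{lemma}

\begin{proof}
Fix $p\in\PP$. If $\Gamma$ has an element $\theta$ of order $3$, take
$z\in\Fix(\theta)$ not fixed by $-1$. By Lemma \ref{orth}, the moving points in
a cluster at $z$ containing $p$ are $p,\theta p,\theta^2p$. If $\Gamma$ is a
$2$-group, any two velocities are opposite or orthogonal. So there are at most
three pairs $\pm p'$ other than $\pm p$, and each meets $p$ at four points of
$\Fix(-1)$. At one of the remaining points, the moving points in a cluster
containing $p$ are $\pm p$. In both cases Lemma \ref{reduced} applies.
\end{proof}

\begin{prop}\label{dim2}
If $k=1$, then $X$ is of type B or O.
\end{prop}

\begin{proof}
If $\PP$ is one orbit, apply Lemma \ref{redsurf} and Proposition \ref{const}.
Otherwise consider a cluster at $z$ which involves several orbits. By Lemma
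\ref{orth}, $-1\in\Gamma_z$, and after normalization the velocities form
mutually orthogonal cosets of $\Gamma_z$ in $R^\times$, one of which is
$\Gamma_z$.

If there are two or four cosets, their union is a group $\Gamma'$ containing
$\Gamma_z$ as a normal subgroup. The map $t\mapsto Z_t$ is
$\Gamma'$-invariant. An element of $\Gamma'\setminus\Gamma_z$ acts
non-trivially on the minimal resolution of $\C^2/\Gamma_z$ and has a fixed
point on the exceptional tree of rational curves. The map is not an immersion
there, contrary to Lemma \ref{mirror}.

So every such cluster is an octahedron. Hence $\Gamma=\{\pm1\}$, and there are
three or four orbits. By Lemma \ref{mirror}, the ideal $\fa$ of each cluster
becomes invertible after one blow-up, so $e=c^2$. By Lemma \ref{pairoct},
octahedra have no constant part, and the constant part of a pair is given by
some $\m^s$. Put the origin of $T'$ at a point where an octahedron occurs. Then
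three of the orbits are $\pm p,\pm\bi p,\pm\bj p$.

Suppose that there is a fourth orbit $\pm(\bk p+c)$. Then $c\ne0$. It meets
$\bi p$ and $\bj p$ at points of $T'[2]$, so $c$ lies in $(\bi+\bk)T'[2]$ and
in $(\bj+\bk)T'[2]$. On $T'[2]$ the maps $\bi,\bj,\bk$ are commuting
involutions. So $c$ is fixed by $\bj$ and by $\bi$. Consequently the points of
$p^{-1}(c)$ carry octahedra at $z=c$, and have no constant part. At $z=0$ they
carry pairs from the fourth orbit. By \eqref{values}, the ratio $U/I$ takes
both values $\frac18$ and $\frac98$ at $z=0$. This contradicts Proposition
\ref{criterion}.

So the moving part is $p^{-1}\{\pm z,\pm\bi z,\pm\bj z\}$. Whenever two orbits
meet, the third is present. Hence $\bi,\bj,\bk$ have the same fixed set $F$.
The constant part lies over $T'[2]\setminus F$, and is given by an ideal
$\m_x^{s(x)}$ at each point $x$. By \eqref{values} and Proposition
\ref{criterion}, $s$ is constant on $p^{-1}\{z,\bi z,\bj z\}$ for each
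$z\in T'[2]\setminus F$. The orbits of the quaternion group on this set are the
cosets of $F$. So $X$ is of type O.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

By Propositions \ref{linear}, \ref{dim4} and \ref{dim2}, every trianalytic
subvariety is on the list. We prove the converse. An automorphism which
preserves $\sigma$ and the K\"ahler class preserves the hyperk\"ahler
structure, by uniqueness of the Ricci-flat metric. So the components of the
fixed locus of a finite group of such automorphisms are smooth and trianalytic.

The deck group of $p$ has order dividing $N$. It therefore preserves $K$, and
it acts trivially on $H^2(K)$. A subvariety of type A is a component of its
fixed locus, and is isomorphic to $K_k(T')$.

A subvariety $X$ of type B lies in a subvariety $X'$ of type A with the same
$p$, and $\Gamma$ acts on $X'$. The class $\omega$ restricts to
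$p_*\alpha-\eps\deg(p)\,\delta'$, where $\delta'$ is the class $\delta$ of
$X'$. This is $\Gamma$-invariant. Since $Z'$ is isolated, $X$ is a component of
the fixed locus of $\Gamma$ in $X'$. It is bimeromorphic to the Hilbert scheme
of $k$ points on the K3 surface resolving $T'/\Gamma$. Bimeromorphic
irreducible hyperk\"ahler manifolds are deformation equivalent (\cite{H}).

A surface of type O is linear, with $Y/G=T'/\{\pm1\}$. Its mirrors lie over
$T'[2]$. At each of them, the clusters with $I>0$ are all octahedra without
constant part, or all pairs with the same ideal $\m^s$. By Lemma \ref{pairoct},
\[ e_\Sigma\ge\Big(\sum_j\operatorname{ord}\fa_j\Big)^2
   =\Big(\sum_j\sqrt{2I_jU_j}\Big)^2=2U_\Sigma . \]
By Proposition \ref{criterion} the surface is trianalytic. Its normalization is
the crepant resolution of $T'/\{\pm1\}$. \qed

\section{Appendix. Two counterexamples}

\subsection{A trianalytic surface which is not a fixed component}

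Let $T$ be the quotient of $\h$ by the ring of Hurwitz integers. Equip it with
the standard metric, and with the complex structure given by right
multiplication by a unit imaginary quaternion. Outside a countable set of
choices, the N\'eron--Severi group is negative definite, so $T$ has no curves.
We make such a choice. The left multiplications by $\bi$ and $\bj$ have the
same fixed points, since $1-\bi$ and $1-\bj$ differ by a unit.

\begin{theorem}
The closure $X\subset K_5(T)$ of the set of subschemes
$\{\pm z,\pm\bi z,\pm\bj z\}$ is trianalytic for every K\"ahler class
$\alpha-\eps\delta$ with $\alpha$ the standard form. It is not a component of
the fixed locus of any group of automorphisms of $K_5(T)$.
\end{theorem}

\begin{proof}
The surface is of type O. The exceptional divisor is the union of all compact
curves in $K_5(T)$, so every automorphism preserves it. By
\cite[Theorem 3.1]{BNS}, such an automorphism comes from an affine automorphism
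of $T$. Only $\pm1$ preserve all the sets $\{\pm z,\pm\bi z,\pm\bj z\}$. The
component of $\Fix(-1)$ containing $X$ has dimension $6$.
\end{proof}

\subsection{The assumptions of Theorem \ref{main} cannot be dropped}

\begin{theorem}
There are an abelian surface $T$ and a K\"ahler class on $K_2(T)$ for which
some trianalytic surface is not of type A, B or O.
\end{theorem}

\begin{proof}
Choose $T$ whose N\'eron--Severi lattice has a basis $c,\lambda_1,\lambda_2$
with
\[ c^2=4,\quad\lambda_i^2=-2,\quad c\lambda_1=\lambda_1\lambda_2=1,\quad
   c\lambda_2=0 . \]
It exists because every even lattice of signature $(1,2)$ embeds primitively
into $H^2(T,\Z)$ and the period map is onto. By the Torelli theorem for tori
(\cite{S}), the product of the reflections in $\lambda_1,\lambda_2$ is induced
by a symplectic group automorphism $\theta$ of order $3$. Let
$X\subset K_2(T)$ be the surface of type B swept out by the orbits of $\theta$.
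The form $Q_X$ is semidefinite with $\delta$ in its kernel. Since $\theta$
fixes $X$ pointwise, $\lambda_1$ restricts to zero on $X$. So
$Q_X(c,\lambda_1)=-1$, and $Q_X(c)>0$.

We check that $c-\frac23\delta$ is ample. By Yoshioka \cite{Y}, the walls of
the ample cone inside the positive cone are orthogonal to isotropic algebraic
Mukai vectors whose product $j$ with $(1,0,-3)$ is $1$, $2$ or $3$. For classes
$\beta-\eps\delta$, such a wall has the equation $\beta c'=\eps h$, where
$c'\in NS(T)$, $h\in\Z$ and $h^2=6c'^2+j^2$. If it contains $c-\eps\delta$ with
$0<\eps\le\frac23$, then
\[ (cc')^2-4c'^2\le\tfrac23j^2-\tfrac29h^2\le6 . \]
Write $c'=xc+\lambda$ with $\lambda\in\Z\lambda_1+\Z\lambda_2$. The left side
is $(c\lambda)^2-4\lambda^2$, which is at least $8$ unless $\lambda=0$. So
$\lambda=0$ and $h^2\le3j^2$. Then $24x^2\le2j^2\le18$, so $c'=0$, and the
equation of the wall gives $h=0$. This contradicts $h^2=j^2$.

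A product of two reflections in classes of square $-2$ is a monodromy operator
of $K_2(T)$ (\cite{Ma2,Mo}). A monodromy operator which preserves the Hodge
structure and a K\"ahler class is induced by an automorphism
(\cite[Theorem 1.3]{Ma1}). The reflections in $c-\delta$ and $\lambda_2$ fix
$c-\frac23\delta$, so their product is induced by a symplectic automorphism
$g$. We have $g^*\delta=6c-5\delta$. The surface $g(X)$ is trianalytic for some
K\"ahler class, and $Q_{g(X)}(\delta)=36\,Q_X(c)>0$. By Proposition
\ref{criterion}, it is not on the list.
\end{proof}

\end{document}
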